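# Polynomial Lattice Equations: The Measure of Maximal Entropy at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

A polynomial map of $\mathbf C$ may be regarded as a difference equation $x_{t+1}=p(x_t)$ on $\mathbf Z$, and a Hénon map as the equation $x_{t+1}+bx_{t-1}=p(x_t)$. In both cases the bounded complex solutions form a compact set on which time acts by translation. If $p$ has degree $d\ge2$, then for all values of the coefficients the topological entropy is $\log d$ ([G], [Ly], [Sm]), and exactly one invariant measure has this entropy. Uniqueness is due to Lyubich [Ly] and Mañé [Ma] for polynomials, and to Bedford, Lyubich and Smillie [BLS1] for Hénon maps. For other maps in finite dimension, see [DS] and [LZ].

Now place a copy of such a map at every site of an infinite chain, and let neighbors interact:
$$x_{t+1,i}+b\,x_{t-1,i}=p(x_{t,i})+\kappa\,(x_{t,i+1}-2x_{t,i}+x_{t,i-1}).$$
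This is a *coupled map lattice*. For $b=1$ it is a discrete nonlinear wave equation, and it includes the $\phi^3$ and $\phi^4$ lattice field equations (cf. [CL]). These equations, and the equation for equilibria of the discrete Nagumo system, have the form
$$p(x_v)=\sum_{u\ne0}a_u\,x_{v+u},\qquad v\in\mathbf Z^k,\tag{1.1}$$
with a finite sum on the right. The group $\mathbf Z^k$ acts on the bounded solutions. We ask for the entropy of this action, and whether it has a unique measure of maximal entropy.

When $k\ge2$, a failure of uniqueness is a phase transition, and it occurs even for strongly irreducible subshifts of finite type [BSt]. For linear equations with values in a compact group, entropy and maximal measures are understood through harmonic analysis ([LSW], [RS]). The theory of nonlinear lattices, on the other hand, is largely perturbative. For weakly coupled expanding maps there is a unique natural measure, mixing in space and time ([BuS], [KL]). For (1.1), if $p$ has simple roots and the $a_u$ are small, continuation from the anti-integrable limit identifies the bounded solutions with the full shift on $d$ symbols ([AA], [MS]; see [FKLS] for explicit conditions for two coupled Hénon maps). Describing such lattices at strong coupling is a long-standing problem, and rigorous results have mostly concerned piecewise affine or specially constructed models (see [CF], [FG]). As far as we know, neither the entropy of (1.1) nor the uniqueness of its maximal measure has been established for general coefficients. We settle both questions for complex solutions, at every coupling.

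Our setting is somewhat more general than (1.1). Let $k\ge1$, $d\ge2$, and
$$F(x)=x_0^d+Q(x),$$
where $Q$ is a polynomial of total degree at most $d-1$ in finitely many variables $x_u$, $u\in\mathbf Z^k$. Throughout the paper we assume that $F$ can be solved for one extreme variable:

**(E)** *There are a site $v_*$, a number $a\neq0$, and a linear form $\lambda:\mathbf Z^k\to\mathbf Z$ such that $F-ax_{v_*}$ involves only variables $x_u$ with $\lambda(u)<\lambda(v_*)$.*

After division by the leading coefficient of $p$, every equation (1.1) with some $a_u\ne0$ is of this kind. Indeed, we may take $\lambda$ injective on the sites which occur and positive at one of them. Put $(\sigma^vx)_u=x_{u+v}$ and $F_v=F\circ\sigma^v$, and let
$$K=\{x\in\ell^\infty(\mathbf Z^k,\mathbf C):F_v(x)=0\text{ for all }v\}.$$
This set is compact in the product topology. Our main result, proved in §§3–5, is the following.

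**Theorem.** *The action of $\mathbf Z^k$ on $K$ has topological entropy $\log d$, and it has a unique measure of maximal entropy $\mu$. This measure is exponentially mixing of all orders, and $(K,\mu)$ is isomorphic to the uniform Bernoulli shift on $d$ symbols.*

Thus the picture found near the anti-integrable limit persists, in the measurable sense, for all parameters. In §6 we show: *The support of $\mu$ contains the Shilov boundary of $K$.* We also show: *If the constant term of $F$ avoids a polar set, then there are $(1-o(1))d^{N^k}$ distinct solutions of period $N$, and they are equidistributed with respect to $\mu$.* For real coefficients we deduce in §7: *The real solutions have entropy $\log d$ if and only if every bounded solution is real.*

The uniqueness proofs for polynomials and Hénon maps use inverse branches and Pesin theory, and we have no substitute for these tools on a lattice. We work instead with the variety of solutions in a large cube, whose dimension is of the order of the surface of the cube. Following Gromov [G], we count solutions by means of Lelong's inequality. Two estimates are then played against each other.

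The first is a bound of Yomdin type ([Y]; see [BN] for analytic maps) which is uniform in the number of variables. It shows that in a cube of side $N$ the entropy is visible at scale $e^{-\sqrt N}$, up to an error $O(N^{-1/4})$. We obtain it in §3 from the rank of a Bezoutian matrix. The second is a large deviation bound, which shows that atypical statistics cost more entropy than this error. We obtain it in §4 by applying the comparison principle for the Monge–Ampère operator to the coupled system and a system of independent blocks. The necessary notation is collected in §2, and §8 records what we have not proved.

## §2. Preliminaries on Finite Systems

Distances in $\mathbf Z^k$ are taken in the sup norm. Fix $r\ge1$ such that $F$ involves only the $x_u$ with $|u|\le r$. Let $\|Q\|$ be the sum of the moduli of the coefficients of $Q$, and set
$$R=1+\|Q\|,\qquad \theta=(d-1)/d.$$
The letters $C,c$ denote positive constants depending only on $F$ and $k$, which may change from line to line. We write $\|x\|$ for the sup norm, $|x|$ for the Euclidean norm, and $x_\Lambda$ for the restriction of $x$ to $\Lambda$. The *$\Lambda$-diameter* of a set is its diameter for the seminorm $\|x_\Lambda\|$. A set is *$(\Lambda,\epsilon)$-separated* if its points have mutual distances $>\epsilon$ in this seminorm. A cube of side $N$ has $N^k$ sites.

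For a finite set $\Lambda$, put $\bar\Lambda=\Lambda+[-r,r]^k$ and $\partial\Lambda=\bar\Lambda\setminus\Lambda$, and define
$$V_\Lambda=\{x\in\mathbf C^{\bar\Lambda}:F_v(x)=0\text{ for }v\in\Lambda\},\qquad g_\Lambda(x)=\max_{u\in\partial\Lambda}\log^+\frac{|x_u|}{R}.$$

**Lemma 2.1.** *If $x\in\mathbf C^{\bar\Lambda}$ and $|F_v(x)|\le1$ for all $v\in\Lambda$, then*
$$\log^+(|x_v|/R)\le\theta^{\,\mathrm{dist}(v,\Lambda^c)/r}g_\Lambda(x)\qquad(v\in\bar\Lambda).$$
*Every $x\in K$ satisfies $\|x\|\le R$.*

*Proof.* Let $s_v=\log^+(|x_v|/R)$. For $v\in\Lambda$, let $s=\max_{|u-v|\le r}s_u$. Then
$$|x_v|^d\le1+\|Q\|(Re^s)^{d-1}\le R^de^{(d-1)s},$$
so $s_v\le\theta s$. Hence $\max s_v=g_\Lambda(x)$, and iteration gives the inequality. For $x\in K$ we get $\sup s_v\le\theta\sup s_v$. ∎

**Lemma 2.2.** *Let $\Gamma=\bar\Lambda\setminus(\Lambda+v_*)$. The map $x\mapsto((F_v(x))_{v\in\Lambda},x_\Gamma)$ is a polynomial automorphism with Jacobian $\pm a^{|\Lambda|}$. In particular, $V_\Lambda\cong\mathbf C^{|\partial\Lambda|}$.*

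*There is also a constant $C_0$ with the following property. Suppose that $\Lambda$ lies in a cube of side $N$, that $\tau\le1$, and that $x_\Gamma=x'_\Gamma$, $\|x\|\le3R$, and $|F_v(x)-F_v(x')|\le\tau e^{-C_0N}$ for $v\in\Lambda$. Then $\|x-x'\|\le\tau$.*

*Proof.* By (E), replacing the coordinate $x_{v+v_*}$ by $F_v(x)$ for each $v\in\Lambda$ is a triangular change of variables when the sites are ordered by $\lambda$. The form $\lambda$ takes at most $CN$ values on $\bar\Lambda$. As long as the differences $|x_u-x'_u|$ remain at most $1$, those at a given level are bounded by $C$ times the sum of $\tau e^{-C_0N}$ and the largest difference at lower levels. The last assertion follows by induction on the level. ∎

We normalize $dd^c$ so that $dd^c\log|z|=\delta_0$ on $\mathbf C$, and we abbreviate plurisubharmonic to psh. We use the following standard facts about continuous psh functions on $\mathbf C^s$ (see [BT]). Their mixed Monge–Ampère measures put no mass on proper analytic subsets, and so they commute with pullback by finite maps. The measure $(dd^c\max_i\log^+|z_i/\rho_i|)^s$ is the Haar probability measure of the torus $\{|z_i|=\rho_i\}$. Finally, there is the *comparison principle*: if $\{U_0<U_1\}$ is relatively compact, then
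$$\int_{\{U_0<U_1\}}(dd^cU_1)^s\le\int_{\{U_0<U_1\}}(dd^cU_0)^s.$$
The same inequality holds inside a bounded open set if $U_1\le U_0$ on its boundary.

We also use *Lelong's inequality*: an analytic set of pure dimension $m$ through the center of a Euclidean ball of radius $\epsilon$ has volume at least $\pi^m\epsilon^{2m}/m!$ in that ball. Equivalently, it carries $(dd^c|x|^2)^m$-mass at least $(2\epsilon^2)^m$ there.

By Lemma 2.1, the projection $\pi_\Lambda:V_\Lambda\to\mathbf C^{\partial\Lambda}$ is proper. Its degree is $d^{|\Lambda|}$ by Bézout's theorem, since the leading forms $x_v^d$ have no common zero at infinity. Given radii $\rho=(\rho_u)_{u\in\partial\Lambda}$, let $\mu_\Lambda^\rho$ be $d^{-|\Lambda|}$ times the pullback by $\pi_\Lambda$ of Haar measure on $\{|x_u|=\rho_u\}$. We write $\mu_\Lambda$ when all $\rho_u=R$. Thus $\mu_\Lambda$ is a probability measure on $\{\|x\|\le R\}$, and on $V_\Lambda$ we have
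$$(dd^cg_\Lambda)^{|\partial\Lambda|}=d^{|\Lambda|}\mu_\Lambda.$$
If $\bar\Lambda_1\cap\bar\Lambda_2=\emptyset$, then $\mu_{\Lambda_1\cup\Lambda_2}=\mu_{\Lambda_1}\otimes\mu_{\Lambda_2}$.

From now on we write $n=|\Lambda|$ and $m=|\partial\Lambda|$. For a cube of side $N$ we have $m\le Cn/N$. The function $f=\frac12\log(1+|x|^2)$ on $\mathbf C^{\bar\Lambda}$ satisfies
$$dd^cf\ge cn^{-2}\,dd^c|x|^2\qquad\text{on }\{\|x\|\le R+1\}.\tag{2.1}$$

**Lemma 2.3.** *For $\epsilon\le1$, a $(\Lambda,\epsilon)$-separated subset of $K$ has at most $d^n(Cn/\epsilon)^{2m}$ points.*

*Proof.* Restrict the points to $\bar\Lambda$. The balls of radius $\epsilon/2$ about them are disjoint. By (2.1) and Lelong's inequality, $V_\Lambda$ carries $(dd^cf)^m$-mass at least $(c\epsilon/n)^{2m}$ in each of them. The total mass is $\deg V_\Lambda\le d^n$. ∎

## §3. Volume and Entropy

We write $h(\nu)$ for the entropy per site of an invariant probability measure $\nu$ on $K$. The topological entropy $h_{top}(K)$ is the limit, as $\epsilon\to0$, of the exponential growth rate per site of the number of sets of $\Lambda$-diameter $\le\epsilon$ needed to cover $K$, as the cube $\Lambda$ grows. By the variational principle [Mi], $h_{top}(K)=\sup_\nu h(\nu)$. This section is devoted to the following result.

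**Theorem 3.1.** *We have $h_{top}(K)=\log d$, and $\nu\mapsto h(\nu)$ is upper semicontinuous. In particular, there is an invariant measure of entropy $\log d$.*

We write $\omega(\epsilon)$ for any function of the form $C(\log1/\epsilon)^{-1/2}$. In this section $\epsilon$ is smaller than a constant depending only on $F$.

**Lemma 3.2.** *Let $G=(G_1,\dots,G_n)$ be polynomials of degree $\le d$ on $\mathbf C^n$, with $|\nabla G_i|\le C$ on the unit polydisk about $x^0$. Then $G$ has at most $e^{n\omega(\epsilon)}$ zeros $z$ such that $\|z-x^0\|\le\epsilon$ and $|\det G'(z)|\ge|a|^n$.*

*Proof.* Let $Z$ be the set of these zeros. They are isolated, so $|Z|\le d^n$. Consider the Bezoutian
$$\Delta(z,\zeta)=\det\int_0^1G'(\zeta+\tau(z-\zeta))\,d\tau.$$
The matrix on the right takes $z-\zeta$ to $G(z)-G(\zeta)$. Hence $(\Delta(z,\zeta))_{z,\zeta\in Z}$ is a diagonal matrix, and its diagonal entries have modulus at least $|a|^n$.

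By Hadamard's inequality, $|\Delta|\le C^n$ when $z$ and $\zeta$ lie in the unit polydisk. Put $\alpha=C'/\log(1/\epsilon)$, where $C'$ is a large constant and $\epsilon$ is so small that $\alpha\le1$. Let $\tilde\Delta$ be the Taylor polynomial of $\Delta$ in $z-x^0$ of degree $q=\lfloor\alpha n\rfloor$. Cauchy's estimates on complex lines through $x^0$ give, on $Z\times Z$,
$$|\Delta-\tilde\Delta|\le2C^n\epsilon^{\alpha n}=2C^ne^{-C'n}<d^{-n}|a|^n.$$
So the matrix $(\tilde\Delta(z,\zeta))$ is strictly diagonally dominant and has rank $|Z|$. Its columns are restrictions to $Z$ of polynomials of degree $\le q$. Therefore
$$|Z|\le\binom{n+q}{q}\le(1+\alpha)^{n+q}\alpha^{-q}\le e^{3n\sqrt\alpha}.\qquad∎$$

**Proposition 3.3.** *If $\|x^0\|\le R$, then the volume of $V_\Lambda\cap\{\|x-x^0\|\le\epsilon\}$ is at most*
$$2\binom{n+m}{m}(\pi\epsilon^2)^me^{n\omega(\epsilon)}.$$

*Proof.* The volume is the sum, over the $m$-element sets $S\subset\bar\Lambda$, of the volume with multiplicity of the projection to $\mathbf C^S$. By Lemma 2.2, $x_\Gamma$ is a global coordinate on $V_\Lambda$, and the Jacobian of $x_S$ in this coordinate is
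$$J_S=\pm a^{-n}\det(\partial F_v/\partial x_u)_{v\in\Lambda,\ u\in\bar\Lambda\setminus S}.$$
The part where $|J_S|<1$ contributes at most the volume of its projection to $\mathbf C^\Gamma$, which is at most $(\pi\epsilon^2)^m$. On the part where $|J_S|\ge1$, Lemma 3.2 shows that $x_S$ takes each value at most $e^{n\omega(\epsilon)}$ times. ∎

Next we pass from volume to entropy, in the manner of Bowen [Bo] and Newhouse [N].

**Proposition 3.4.** *Let $\Lambda$ be a cube, and let $\mathcal Q$ be a finite Borel partition of $K$ into sets of $\Lambda$-diameter $\le\epsilon$. Then every invariant measure $\nu$ satisfies*
$$h(\nu)\le|\Lambda|^{-1}H_\nu(\mathcal Q)+\omega(\epsilon).$$

*Proof.* Let $\Lambda'$ be a large cube such that $\bar\Lambda'$ is tiled by translates of $\Lambda$, and put $n'=|\bar\Lambda'|$. The join $\mathcal Q'$ of the corresponding translates of $\mathcal Q$ has entropy at most $n'H_\nu(\mathcal Q)/|\Lambda|$, and its atoms have $\bar\Lambda'$-diameter $\le\epsilon$.

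Fix $\delta<\epsilon$, and choose a maximal $(\bar\Lambda',\delta/2)$-separated subset of an atom. The balls of radius $\delta/4$ about its points are disjoint and lie in a polydisk of radius $2\epsilon$. By Lelong's inequality and Proposition 3.3, there are at most
$$(Cn'/\delta^2)^{|\partial\Lambda'|}e^{n'\omega(\epsilon)}$$
of them. So $\mathcal Q'$ has a refinement $\mathcal Q''$ into sets of $\bar\Lambda'$-diameter $\le\delta$, with
$$H_\nu(\mathcal Q'')\le n'\big(|\Lambda|^{-1}H_\nu(\mathcal Q)+\omega(\epsilon)+o(1)\big).$$

Let $\mathcal P$ be a finite Borel partition depending only on $x_0$, and let $\tau>0$. Approximating the atoms of $\mathcal P$ from within by compact sets, we find $\delta$ such that $H_\nu(\mathcal P|\mathcal R)\le\tau$ whenever the atoms of $\mathcal R$ have $\{0\}$-diameter $\le\delta$. By invariance,
$$H_\nu\Big(\bigvee_{v\in\bar\Lambda'}\sigma^{-v}\mathcal P\Big)\le H_\nu(\mathcal Q'')+n'\tau.$$
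Divide by $n'$, let $n'\to\infty$ and then $\tau\to0$, and take the supremum over $\mathcal P$. ∎

*Proof of Theorem 3.1.* Lemma 2.3 gives $h_{top}(K)\le\log d$.

For the reverse inequality, suppose that $K$ is covered by $N_0$ sets of $\Lambda_0$-diameter $\le\epsilon/2$, where $\Lambda_0$ is a cube. Enlarge their projections to open subsets of $\mathbf C^{\Lambda_0}$ of diameter $\le\epsilon$. By compactness there is $b$ such that $x_{\Lambda_0}$ lies in one of these open sets whenever $\|x\|\le R$ and $F_v(x)=0$ for all $v$ within distance $b$ of $\Lambda_0$. Tiling most of a large cube $\Lambda$ by translates of $\Lambda_0$, we cover $Y=V_\Lambda\cap\{\|x\|\le R\}$ by $N_0^{n/|\Lambda_0|}e^{o(n)}$ sets of diameter $\le\epsilon$.

By Lemma 2.1, $Y$ is the full preimage under $\pi_\Lambda$ of the polydisk of radius $R$. Its volume is therefore at least $d^n(\pi R^2)^m$. Proposition 3.3 now yields $|\Lambda_0|^{-1}\log N_0\ge\log d-\omega(\epsilon)$. Thus $h_{top}(K)\ge\log d$.

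Finally, let $\nu_i\to\nu$. Choose a partition $\mathcal P$ depending only on $x_0$, whose atoms have $\{0\}$-diameter $\le\epsilon$ and $\nu$-null boundaries. Apply Proposition 3.4 to $\nu_i$ and $\bigvee_{v\in\Lambda}\sigma^{-v}\mathcal P$. Letting $i\to\infty$ and then letting $\Lambda$ grow, we obtain $\limsup h(\nu_i)\le h(\nu)+\omega(\epsilon)$. ∎

## §4. Uniqueness of the Maximal Measure

We will show that a measure of nearly maximal entropy looks like a family of independent finite systems.

Let $B$ be a finite set, and let $I\subset B$ be nonempty, with $\mathrm{dist}(I,B^c)\ge\ell$. Put $w=\theta^{-\ell/r}$. By Lemma 2.1,
$$\|x_I\|\le eR\qquad\text{on }V_B\cap\{g_B\le w\}.\tag{4.1}$$
Let $\Lambda$ be a cube of side $N$. Let $B_j=B+v_j$, $1\le j\le M$, be translates such that the sets $\bar B_j$ are disjoint and contained in $\Lambda$. Write $z_j=(\sigma^{v_j}x)_I$. We call a real function $\Phi(z_1,\dots,z_M)$ *admissible* if
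$$|\Phi(z)-\Phi(z')|\le\frac1M\sum_j\min(1,|z_j-z_j'|).$$
We also regard $\Phi$ as a function of $x$, and we denote its integral against $\bigotimes_j\mu_{B_j}$ by $\langle\Phi\rangle$. Note that $|\Phi-\langle\Phi\rangle|\le1$.

**Theorem 4.1.** *For every invariant measure $\nu$ and every admissible $\Phi$,*
$$\Big|\int\Phi\,d\nu-\langle\Phi\rangle\Big|^3\le C\,\frac nM\big(\log d-h(\nu)+N^{-1/4}\big)+C\,\frac{N^{2k+1}}w.$$

The proof requires two lemmas and a large deviation estimate. For $0<\delta\le1$, let
$$\Psi(z)=\frac1{\delta M}\sum_j|z_j|^2.$$

**Lemma 4.2.** *There is a function $\Phi^*$ such that $\Phi\le\Phi^*\le\Phi+\delta$ and $\Phi^*+\Psi$ is convex in $z$.*

*Proof.* Take $\Phi^*(z)=\sup_{z'}(\Phi(z')-\Psi(z-z'))$. The bounds follow from $\tau\le\delta+\tau^2/\delta$, and $\Phi^*+\Psi$ is a supremum of affine functions. ∎

**Lemma 4.3.** *Let $\varphi(x_I)$ be admissible (with $M=1$), and suppose that $R\le\rho_u\le Re^t$ for $u\in\partial B$, where $t\le w$. Then*
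$$\Big|\int\varphi\,d\mu_B^\rho-\int\varphi\,d\mu_B\Big|\le\delta+\frac{C|I|\,t}{\delta w}.$$

*Proof.* Let $\chi$ be either $\Psi$ or $\varphi^*+\Psi$. It is psh, and by (4.1) its oscillation on $V_B\cap\{g_B\le w\}$ is at most $C|I|/\delta$. The sum of $\chi$ over the fibers of $\pi_B$ is psh, so $\int\chi\,d\mu_B^\rho$ is increasing in each $\rho_u$ and convex in $(\log\rho_u)$. Let $\psi(s)$ be its value when all $\rho_u=Re^s$. Then
$$0\le\int\chi\,d\mu_B^\rho-\int\chi\,d\mu_B\le\psi(t)-\psi(0)\le\frac tw\big(\psi(w)-\psi(0)\big)\le\frac{C|I|t}{\delta w}.$$
Subtract the two estimates and use $0\le\varphi^*-\varphi\le\delta$. ∎

**Proposition 4.4.** *There is a constant $C_1$ such that the following holds. If $0<\epsilon\le\delta\le1$ and*
$$w\ge C_1\,n^2\delta^{-3}(N+\log1/\epsilon),\tag{4.2}$$
*then a $(\Lambda,\epsilon)$-separated subset of $E=\{x\in K:\Phi\ge\langle\Phi\rangle+7\delta\}$ has at most $d^n(Cn/\epsilon)^{3m}e^{-\delta^2M}$ points.*

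*Proof.* We keep the equations inside the blocks and release the others. Let
$$X=\{x\in\mathbf C^{\bar\Lambda}:F_v(x)=0\text{ for }v\in\textstyle\bigcup B_j\},\qquad S=\bar\Lambda\setminus\bigcup B_j,\qquad s=|S|.$$
Then $X$ is the product of the $V_{B_j}$ and a vector space, so $X\cong\mathbf C^s$. Put
$$g=\max_{u\in S}\log^+(|x_u|/R).$$
By Lemma 2.1, $\|x\|\le Re^g$ on $X$. The measure $(dd^cg)^s$ has mass $d^{M|B|}=d^{n+m-s}$.

Suppose that the separated set has $P$ points. Restrict them to $\bar\Lambda$, and consider the balls of radius $\epsilon/2$ about them. These balls are disjoint, and on them $g\le1$ and $\Phi^*>\langle\Phi\rangle+6\delta$.

*Step 1. A potential which charges every ball.* Set
$$\eta=\frac{\epsilon\,e^{-C_0N}}{4\sqrt{n+m}},\qquad W_0=\max_{v\in\Lambda\cap S}\log^+\frac{|F_v|}\eta,\qquad W=W_0+\frac fn.$$
By Lemma 2.2, the $s-m$ functions $F_v$, $v\in\Lambda\cap S$, are part of a global coordinate system on $X$. Thus $(dd^cW_0)^{s-m}$ is the average, over the torus $|y_v|=\eta$, of the currents of integration on the $m$-dimensional manifolds $X\cap\{F_v=y_v,\ v\in\Lambda\cap S\}$. Again by Lemma 2.2, each of these manifolds passes within Euclidean distance $\epsilon/4$ of the center of each ball. We have
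$$(dd^cW)^s\ge(dd^cW_0)^{s-m}\wedge(dd^cf/n)^m.$$
By (2.1) and Lelong's inequality, $(dd^cW)^s$ therefore gives each ball mass at least $(c\epsilon^2/n^3)^m$.

Since $|F_v|\le R(Re^g)^d$, we also have
$$0\le W\le(d+1/n)g+A\quad\text{on }X,\qquad A=C(N+\log1/\epsilon),$$
and we may suppose that $A>d+2$.

*Step 2. Comparison.* Put $T=2A/\delta$ and $t=nT$, and consider the psh functions
$$U_0=(d+2/n)g+T\Psi,\qquad U_1=W-A+T(\Psi+\Phi^*-\langle\Phi\rangle-5\delta).$$
On the balls, $U_1-U_0\ge-A-(d+2)+T\delta>0$. Everywhere on $X$,
$$U_1-U_0\le-g/n+T(\Phi-\langle\Phi\rangle-4\delta).$$
Hence $\{U_0<U_1\}$ is contained in the relatively compact set
$$D=\{g<t\}\cap\{\Phi>\langle\Phi\rangle+4\delta\}.$$
Since $(dd^cU_1)^s\ge(dd^cW)^s$, the comparison principle gives
$$P\,(c\epsilon^2/n^3)^m\le\int_D(dd^cU_0)^s=\sum_{i=0}^s\binom si(d+2/n)^{s-i}T^i\,\mathbf m_i(D),\tag{4.3}$$
where $\mathbf m_i$ is the restriction of $(dd^cg)^{s-i}\wedge(dd^c\Psi)^i$ to $\{g<t\}$.

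*Step 3. The mass of $\mathbf m_i$.* By (4.1), we have $0\le\Psi\le b:=Cn/\delta$ on $\{g\le w\}$. Put $\kappa=3b/w$. Consider the function equal to $\max(\Psi,\kappa(g-w/2))$ on $\{g\le w\}$ and to $\kappa(g-w/2)$ elsewhere. It is continuous and psh. It agrees with $\Psi$ on $\{g<w/2\}$, which contains $\{g<t\}$ by (4.2). Outside a compact set it differs from $\kappa g$ by a constant. By Stokes' theorem,
$$\mathbf m_i(X)\le\kappa^id^{n+m-s}.$$
We have $s\le Cn$, and for $C_1$ large (4.2) gives $sT\kappa\le1/e$. Consequently,
$$\binom si(d+2/n)^{s-i}T^i\,\mathbf m_i(X)\le C\,d^{n+m}\frac{e^{-i}}{i!}.\tag{4.4}$$

*Step 4. Independence.* We claim that
$$\mathbf m_i(D)\le e^{-\delta^2M}\mathbf m_i(X)\qquad\text{if }i\le\delta M.\tag{4.5}$$
The measure $\mathbf m_i$ is a positive combination of the restrictions to $\{g<t\}$ of the measures
$$(dd^cg)^{s-i}\wedge dd^c|z_{j_1}|^2\wedge\dots\wedge dd^c|z_{j_i}|^2,\tag{4.6}$$
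so it suffices to treat one of these. Let $\mathcal J$ be the set of indices other than $j_1,\dots,j_i$, and let $S'=\bigcup_{j\in\mathcal J}\partial B_j$. Write $X=X'\times\prod_{j\in\mathcal J}V_{B_j}$. The projections $\pi_{B_j}$ define a finite map $X\to X'\times\mathbf C^{S'}$, and (4.6) is the pullback of the measure given by the same formula on the target.

The measure on the target is invariant under rotation of each coordinate $x_u$, $u\in S'$. It vanishes where such a coordinate has modulus less than $R$, because all the potentials are independent of $x_u$ there. It follows that on $\{g<t\}$ the measure (4.6) is a superposition of product measures
$$\delta_{x'}\otimes\bigotimes_{j\in\mathcal J}\mu_{B_j}^{\rho},\qquad x'\in X',\quad R\le\rho_u\le Re^t.$$

Fix one such product measure. By (4.2), the right side of Lemma 4.3 is at most $2\delta$. So replacing one factor $\mu_{B_j}^\rho$ by $\mu_{B_j}$ changes the mean of $\Phi$ by at most $2\delta/M$. The remaining blocks, at most $\delta M$ in number, affect the mean by at most $\delta$. Thus the mean of $\Phi$ is at most $\langle\Phi\rangle+3\delta$.

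McDiarmid's inequality [Mc] states that a function of $M$ independent variables, which changes by at most $1/M$ when one variable is changed, exceeds its mean by $\delta$ with probability at most $e^{-2\delta^2M}$. This proves (4.5).

For $i>\delta M$ we have $e^{-i}\le e^{-\delta^2M}$. So (4.4) and (4.5) bound the right side of (4.3) by $Cd^{n+m}e^{-\delta^2M}$, and the Proposition follows. ∎

*Proof of Theorem 4.1.* Replacing $\Phi$ by $-\Phi$ if necessary, write $\int\Phi\,d\nu-\langle\Phi\rangle=8\delta\ge0$. Let $\epsilon=e^{-\sqrt N}$. The asserted inequality is immediate if $N$ is bounded, if $\delta<\epsilon$, or if (4.2) fails. So we may assume that Propositions 3.4 and 4.4 apply.

Since $8\delta\le7\delta+\nu(E)$, we have $\nu(E)\ge\delta$. Let $Z=d^n(Cn/\epsilon)^{3m}$. Using maximal separated sets, Proposition 4.4 and Lemma 2.3, we divide $E$ into at most $Ze^{-\delta^2M}$ pieces and $K\setminus E$ into at most $Z$ pieces, all of $\Lambda$-diameter $\le2\epsilon$. The resulting partition $\mathcal Q$ satisfies
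$$H_\nu(\mathcal Q)\le\log2+\log Z-\nu(E)\delta^2M\le n\log d+CnN^{-1/2}-\delta^3M.$$
Since $\omega(2\epsilon)\le CN^{-1/4}$, Proposition 3.4 gives
$$\delta^3M/n\le\log d-h(\nu)+CN^{-1/4}.\qquad∎$$

**Corollary 4.5.** *There is $\gamma>0$ such that if $\bar B$ lies in a cube of side $L$ and $\varphi(x_I)$ is admissible, then every invariant measure $\nu$ satisfies*
$$\Big|\int\varphi\,d\nu-\int\varphi\,d\mu_B\Big|^3\le CL^k\big(\log d-h(\nu)+e^{-\gamma\ell}\big).$$

*Proof.* Take $N=\lceil w^{1/(2k+2)}\rceil$, and define $\gamma$ by $e^{\gamma\ell}=w^{1/(8k+8)}$. If $N<L$, the inequality is trivial. Otherwise $\Lambda$ contains $M\ge n/(2L)^k$ disjoint translates of $\bar B$, and we apply Theorem 4.1 to $\Phi=M^{-1}\sum\varphi(z_j)$. ∎

**Theorem 4.6.** *There is exactly one invariant measure $\mu$ on $K$ with $h(\mu)=\log d$. It is the limit of $\mu_B$, $B=[-j,j]^k$, as $j\to\infty$.*

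*Proof.* Such a measure exists by Theorem 3.1. For any such measure, Corollary 4.5 gives $\int\varphi\,d\mu=\lim\int\varphi\,d\mu_B$ for every bounded Lipschitz function $\varphi$ of finitely many coordinates. These integrals determine $\mu$. ∎

## §5. $\mu$ is Mixing and Bernoulli

We now apply the estimates of §4 to $\nu=\mu$, for which the entropy term vanishes.

**Theorem 5.1.** *Let $\varphi_1,\dots,\varphi_q$ be bounded Lipschitz functions of finitely many coordinates. There are $C',\gamma'>0$ such that, for all $v_1,\dots,v_q$,*
$$\Big|\int\prod_i\varphi_i\circ\sigma^{v_i}\,d\mu-\prod_i\int\varphi_i\,d\mu\Big|\le C'\exp\big(-\gamma'\min_{i\ne j}|v_i-v_j|\big).$$

*Proof.* Let $b=\max|v_i-v_j|$, which we may assume to be large. Sorting the $v_i$ by a suitable coordinate, we split them into two nonempty groups at distance at least $b/q$. Let $B'$ and $B''$ be the neighborhoods of radius $b/(3q)$ of the two groups. Then $\mu_{B'\cup B''}=\mu_{B'}\otimes\mu_{B''}$.

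Apply Corollary 4.5, with $B=B'\cup B''$, $L\le3b$ and $\ell\ge b/(4q)$, to the full product and to the product over each group. We find that the integral factors over the two groups, with an error exponentially small in $b$. The Theorem follows by induction on $q$. ∎

For the Bernoulli property we use the following parts of Ornstein's theory for $\mathbf Z^k$ ([KW], [OW]). Finite-valued factors of an independent field are Bernoulli. So are $\bar d$-limits of Bernoulli fields with a fixed finite alphabet, and so are increasing unions of Bernoulli factors. Bernoulli systems of equal entropy are isomorphic. The argument below is a form of almost block independence, as in [Sh] and [RS].

**Theorem 5.2.** *$(K,\mu)$ is isomorphic to the uniform Bernoulli shift on $d$ symbols.*

*Proof.* Let $\Lambda_N$ denote a cube of side $N$. For two random fields on $\Lambda_N$ with values in the disk of radius $R$, let $\bar d_N$ be the infimum, over all couplings, of the expectation of $N^{-k}\sum_v|x_v-x'_v|$.

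Let $L$ be large. Choose the cube $B$ with $\bar B=\Lambda_L$, and let $I$ consist of the sites at distance at least $\sqrt L$ from $B^c$. Put $N=L^{4k+12}$. Suppose that a family of disjoint translates of $\Lambda_L$ covers all but a fraction $\tau$ of $\Lambda_N$. Let $\beta$ be any field on $\Lambda_N$ whose restrictions to these cubes are independent, each with law $\mu_B$. We claim that
$$\bar d_N(\mu,\beta)\le C(\tau+L^{-1/2}).\tag{5.1}$$
We may assume $\tau\le1/2$. Then $n/M\le2L^k$, and the right side of Theorem 4.1 is at most $CL^{-3}$. By Kantorovich–Rubinstein duality, there is a coupling for which $M^{-1}\sum\min(1,|z_j-z'_j|)$ has expectation at most $C/L$. The translates of $I$ omit a fraction at most $\tau+CL^{-1/2}$ of the sites, and (5.1) follows.

Take an exact tiling in (5.1), and restrict the coupling to the best tile. This gives $\bar d_L(\mu,\mu_B)\le CL^{-1/2}$. Hence $\mu|_{\Lambda_N}$ is within $CL^{-1/2}$ of a field made of independent copies of $\mu|_{\Lambda_L}$. Now apply this statement with $L$ replaced by $N_0=N$, $N_1=N_0^{4k+12}$, and so on. The errors are summable, and we conclude:

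$(*)$ *For every $i$, $\mu|_{\Lambda_{N_i}}$ is within $CL^{-1/2}$ of a field made of independent copies of $\mu|_{\Lambda_N}$.*

By the Rokhlin lemma for $\mathbf Z^k$ [KW], there is a random packing by translates of $\Lambda_L$ which has density at least $1-1/L$ and is a factor of an independent field. Fill its cubes independently according to $\mu_B$, and put $0$ at the other sites. The resulting stationary field $\nu_L$ is again a factor of an independent field.

Tile $\Lambda_{N_i}$ by cubes of side $N$, and condition on the packing. Set the field to $0$ on those cubes of the packing which are not contained in a tile. The tiles are then independent, and (5.1) applies to each of them, with $\tau$ of expectation at most $C/L$. Together with $(*)$, this gives
$$\bar d_{N_i}(\mu,\nu_L)\le CL^{-1/2}\qquad\text{for all }i.$$

Let $\mathcal P$ be a finite partition of the disk whose boundaries are null for the law of $x_0$ under $\mu$. The last inequality shows that the $\mathcal P$-codings of $\nu_L$ converge in $\bar d$ to the $\mathcal P$-coding of $\mu$ as $L\to\infty$. So this coding is Bernoulli. Taking finer and finer $\mathcal P$, we see that $\mu$ is Bernoulli. Its entropy is $\log d$. ∎

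## §6. The Support of $\mu$ and Periodic Solutions

For a psh observable, the comparison argument of §4 takes a simpler form and gives multiplicative errors. In the next two lemmas, $0<\epsilon,\delta\le1$.

**Lemma 6.1.** *Let $g,W,\chi$ be continuous psh functions on $\mathbf C^s$, where $g\ge0$ is an exhaustion. Suppose that $(dd^cW)^s$ is carried by $\{g\le A\}$, and that $|W-g|\le A$ and $|\chi|\le b$ on $\{g\le t\}$. Here $A>0$, $b\ge1$ and $t\ge9bA/(\epsilon\delta)$. Then for all real $\alpha$,*
$$\int_{\{\chi>\alpha+\delta\}}(dd^cW)^s\le(1+\epsilon)^s\int_{\{\chi>\alpha\}}(dd^cg)^s.$$

*Proof.* We may assume $|\alpha|\le b+1$. Let
$$U_0=(1+\epsilon)g,\qquad U_1=W-A+\frac{3A}\delta(\chi-\alpha).$$
Then $U_1\le U_0$ on $\{g=t\}$. Inside $\{g<t\}$, the set $\{U_0<U_1\}$ is contained in $\{\chi>\alpha\}$ and contains $\{g\le A,\ \chi>\alpha+\delta\}$. Apply the comparison principle. ∎

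Now let $\Omega\supset\bar B$ be finite. For $v\in\Omega\setminus B$, let $G_v=x_v^d+Q_v(x_\Omega)$, where $\deg Q_v<d$ and $\|Q_v\|\le\|Q\|$. Choose independent $y_v$, uniformly distributed on circles $|y_v|=\eta_v$, where $\eta\le\eta_v\le R^d$ and $0<\eta\le1$. Then choose uniformly one of the $d^{|\Omega|}$ solutions of
$$F_v=0\quad(v\in B),\qquad G_v=y_v\quad(v\in\Omega\setminus B).$$
Let $\xi$ be the law of this solution.

**Lemma 6.2.** *Let $\chi(x_I)$ be continuous and psh, with $I$ and $w$ as in §4. There is a constant $C_\chi$ such that if $w\ge C_\chi\log(2/\eta)/(\epsilon\delta)$, then for all $\alpha$*
$$\xi(\chi>\alpha+\delta)\le(1+\epsilon)^{|\Omega|}\mu_B(\chi>\alpha).$$
*The same holds with $\xi$ and $\mu_B$ interchanged.*

*Proof.* On $V_B\times\mathbf C^{\Omega\setminus\bar B}$, consider
$$g_1=d\max_{v\in\Omega\setminus B}\log^+\frac{|x_v|}R,\qquad g_2=\max_{v\in\Omega\setminus B}\log^+\frac{|G_v|}{\eta_v}.$$
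By Lemma 2.1, $g_2\le g_1+C\log(2/\eta)$. If $g_1>0$, then a coordinate $x_v$ of largest modulus has $v\notin B$, and $|G_v|\ge|x_v|^d/R$. Thus $g_1\le g_2+\log R$.

The Monge–Ampère measures of $g_1$ and $g_2$ are $d^{|\Omega|}\mu_B\otimes\mathrm{Haar}$ and $d^{|\Omega|}\xi$. Each is carried by the zero set of its potential. Apply Lemma 6.1 in both directions, with $A=C\log(2/\eta)$ and $t=w$. The bound on $\chi$ comes from (4.1). ∎

**Theorem 6.3.** *If $\chi$ is a locally Lipschitz psh function of finitely many coordinates, then $\max_K\chi=\max_{\mathrm{supp}\,\mu}\chi$.*

*Proof.* Let $B=[-j,j]^k$ and $B'=[-j-1,j+1]^k$, and write $\mu_j=\mu_B$. Put $\epsilon=j^{-k-2}$, $\delta=j^{-2}$ and $\Omega=\bar B'$. We first show that for large $j$ and all $\alpha$,
$$\mu_j(\chi>\alpha+3\delta)\le(1+\epsilon)^{2|\Omega|}\mu_{j+1}(\chi>\alpha).\tag{6.1}$$
Let $A=\epsilon\delta/j$ and $\eta=Ae^{-C_0(2j+3)}$. Take $G_v=F_v$ and $\eta_v=\eta$ on $B'\setminus B$, and take $G_v=x_v^d$ and $\eta_v=R^d$ on $\partial B'$. Since $w$ grows exponentially with $j$, Lemma 6.2 gives
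$$\mu_j(\chi>\alpha+3\delta)\le(1+\epsilon)^{|\Omega|}\xi(\chi>\alpha+2\delta).$$

Let $\xi_y$ be the law of $\xi$ conditioned on the values $F_v=y_v$, $v\in B'$. Let $\Theta$ be the biholomorphism from $V_{B'}$ to $\{F_v=y_v,\ v\in B'\}$ which preserves $x_\Gamma$. By Lemmas 2.1 and 2.2, $\|\Theta x-x\|\le A$ whenever $g_{B'}(x)\le1$ or $g_{B'}(\Theta x)=0$. So Lemma 6.1 applies on $V_{B'}$ with $g=g_{B'}$, $W=g_{B'}\circ\Theta$ and $t=1$.

The Monge–Ampère measure of $W$ is $d^{|B'|}\Theta^*\xi_y$, and for large $j$ we have $|\chi\circ\Theta-\chi|\le\delta$ on its support. Hence
$$\xi_y(\chi>\alpha+2\delta)\le(1+\epsilon)^{|\Omega|}\mu_{j+1}(\chi>\alpha).$$
Averaging over $y$ gives (6.1).

Now let $\alpha<\max_K\chi$. The maximum of $\chi$ over a fiber of $\pi_B$ is a continuous psh function of the boundary values. It exceeds $\alpha$ somewhere in the closed polydisk of radius $R$, and therefore on a nonempty open subset of the torus. So $\mu_j(\chi>\alpha)>0$ for every large $j$. We iterate (6.1), starting from $j$. The product of the factors $(1+\epsilon)^{2|\Omega|}$ converges, so Theorem 4.6 gives
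$$\mu\Big(\chi\ge\alpha-3\sum_{i\ge j}i^{-2}\Big)>0.$$
Letting $j\to\infty$ proves the Theorem. ∎

Taking $\chi$ to be the modulus of a polynomial, we see that $\mathrm{supp}\,\mu$ contains the Shilov boundary of $K$.

For Hénon maps, periodic points are equidistributed by [BLS2]. We call a solution on $\mathbf Z^k$ *$N$-periodic* if it is invariant under $N\mathbf Z^k$. Let $\mu^\zeta$ be the measure of maximal entropy for $F-\zeta$, $\zeta\in\mathbf C$.

**Theorem 6.4.** *For all $\zeta$ outside a polar subset of $\mathbf C$, the system $F_v=\zeta$ has $(1-o(1))d^{N^k}$ distinct $N$-periodic solutions, and the uniform measure on them converges to $\mu^\zeta$ as $N\to\infty$.*

*Proof.* Let $n=N^k$. On $N$-periodic configurations, the $F_v$ define a proper map $G:\mathbf C^n\to\mathbf C^n$ of degree $d^n$. Let
$$u_N(\zeta)=\frac1{nd^n}\sum_{G(x)=(\zeta,\dots,\zeta)}\log|\det G'(x)|,$$
where the solutions are counted with multiplicity. This is a positive multiple of the logarithm of the modulus of an entire function. The solutions satisfy $\|x\|\le C(1+|\zeta|)^{1/d}$, so by Hadamard's inequality $u_N\le C+\log^+|\zeta|$.

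If $|\zeta_0|$ is large, independently of $N$, then every solution for $\zeta_0$ has all $|x_v|$ comparable to $|\zeta_0|^{1/d}$. By diagonal dominance, all eigenvalues of $G'(x)$ then have modulus at least $1$. Thus $u_N(\zeta_0)\ge0$, and $\sum N^{-2}u_N$ is subharmonic and not identically $-\infty$.

Fix $\zeta$ at which this sum is finite, and replace $F$ by $F-\zeta$. The mean of $n^{-1}\log|\det G'|$ over the solutions is at least $-CN^2$, while each value is at most $C$. Hence all but a fraction $O(1/N)$ of the solutions satisfy
$$|\det G'(x)|\ge e^{-nN^3}.$$
These solutions are simple, which proves the first assertion.

At these solutions $\|G'(x)^{-1}\|\le C^ne^{nN^3}$. By the inverse function theorem, they have pairwise disjoint neighborhoods of diameter $o(1)$, each of whose images contains the closed polydisk of radius $\eta=e^{-CnN^3}$. Identify the period torus with a cube $\Omega=\bar B$ of side $N$ centered within distance $1$ of the origin. Form $\xi$ from the components of $G$, with all $\eta_v=\eta$. On continuous functions of finitely many coordinates, the difference between $\xi$ and the uniform measure on periodic solutions then tends to zero.

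By Lemma 6.2, with $\epsilon=n^{-2}$ and $\delta=1/N$, we have $\int\chi\,d\xi-\int\chi\,d\mu_B\to0$ for every continuous psh function $\chi(x_I)$. Every smooth compactly supported function of $x_I$ is a difference of two such functions. Theorem 4.6 completes the proof. ∎

## §7. Applications to Real Lattices

Suppose that $F$ has real coefficients, and let $K_{\mathbf R}$ be the set of bounded real solutions. For Hénon maps the following criterion is part of [BLS1, Theorem 10.1], and we use the same scheme of proof.

**Theorem 7.1.** *The following are equivalent:*

1. $h_{top}(K_{\mathbf R})=\log d$;
2. $\mu(K_{\mathbf R})>0$;
3. $K=K_{\mathbf R}$.

*When they hold, $K_{\mathbf R}$ has a unique measure of maximal entropy, and this measure is Bernoulli.*

*Proof.* If (1) holds, the variational principle and upper semicontinuity give a measure of entropy $\log d$ on $K_{\mathbf R}$. By Theorem 4.6 it is $\mu$, so (2) holds. If (2) holds, then $\mu(K_{\mathbf R})=1$ by ergodicity, and Theorem 6.3 with $\chi=|\mathrm{Im}\,x_0|$ gives (3). Finally, (3) implies (1) by Theorem 3.1. ∎

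Thus a single nonreal bounded solution lowers the entropy per site of the real system.

*Example.* The equilibria of the discrete Nagumo equation on $\mathbf Z^k$ satisfy
$$b\,(x_v^3-x_v)=\sum_{u\sim v}(x_u-x_v),$$
where the sum is over the $2k$ nearest neighbors. For large $b$ the real equilibria form a full shift on three symbols. The configuration $x_v=(-1)^{v_1+\dots+v_k}z$ is a solution when $z^2=1-4k/b$. So for $0<b<4k$ the bounded real equilibria have entropy strictly less than $\log3$. The complex equilibria have entropy $\log3$, and a unique maximal measure, for every $b\ne0$.

## §8. Concluding Remarks

Some hypothesis like (E) is necessary. The polynomial $F=(x_0^2-x_1)^2$ has the required form with $d=4$, but its solutions have entropy $\log2$.

The inequality $\deg Q<d$ enters through Lemma 2.1. It excludes lattices in which the diffusion is applied after the nonlinearity, and we do not treat those here. Our results also say nothing about physical (SRB) measures, or about the maximal measures of $K_{\mathbf R}$ when its entropy is less than $\log d$. Finally, we do not know whether the exceptional set in Theorem 6.4 can be nonempty.
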